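\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\mV}{\mathbb V}
\newcommand{\G}{\mathrm G}
\newcommand{\gP}{\mathrm P}
\newcommand{\gN}{\mathrm N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\lag}{\mathfrak g}
\newcommand{\laso}{\mathfrak{so}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
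\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{Global exactness of the resolution of the $k$-Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sala\v c proved that the descended $k$-Dirac complex in dimension $2n$ is locally exact when $n\ge k$. We determine all bounded domains with $\cC^2$ boundary on which it is globally exact. They are the domains whose Levi forms, defined by the characteristic variety of the $k$-Dirac operator, are positive semi-definite. More generally, the cohomology vanishes in all degrees greater than $q$ if, and only if, every Levi form has at most $q$ negative eigenvalues. No strictness or non-degeneracy is assumed, and the criterion holds for any resolution of the operator, also when $n<k$. The main tool is an invariant splitting operator of infinite order on the variety of pure spinors. As an application, a bounded pseudoconvex domain with real analytic boundary is a domain of monogenicity.
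\end{abstract}

\maketitle

\section{Introduction}
Fix integers $n,k\ge2$. Let $U:=M(2n,k,\R)$ with coordinates $x_{\alpha i}$, let $\Sp=\Sp_+\oplus\Sp_-$ be the complex spinor module of $\R^{2n}$ and let $\varepsilon_\alpha.$ be the Clifford multiplication by the $\alpha$-th basis vector. The $k$-\textit{Dirac operator}
\begin{equation}\label{dirac}
\underline D_0\psi=\Big(\sum_{\alpha=1}^{2n}\varepsilon_\alpha.\partial_{x_{\alpha i}}\psi\Big)_{i=1,\dots,k}
\end{equation}
applies the Dirac operator in each column of $x$. Its null solutions are called \textit{monogenic} and they form a sheaf $\cM$. By a \textit{resolution} of (\ref{dirac}) we mean a locally exact complex of constant coefficient operators
\begin{equation}\label{resolution}
\cC^\infty(\Omega,\mV_0)\xrightarrow{\underline D_0}\cC^\infty(\Omega,\mV_1)\xrightarrow{\underline D_1}\cC^\infty(\Omega,\mV_2)\xrightarrow{\underline D_2}\cdots
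\end{equation}
where $\Omega\subset U$ is open, $\mV_0=\Sp$ and $\mV_1=\C^k\otimes\Sp$. The main theorem of Sala\v c \cite{S2} says that for $n\ge k$ the $k$-Dirac complex of \cite{S1} descends to a resolution. For arbitrary $n$ and $k$, some resolution exists by the syzygy theorem and the theorem of Ehrenpreis and Malgrange. Every resolution consists of fine sheaves, so the cohomology of (\ref{resolution}) is always $H^j(\Omega,\cM)$.

The motivation given in \cite{S2} is the theory of pseudoconvex domains and the problem of domains of monogenicity. This calls for global exactness. In this article we decide on which bounded domains with $\cC^2$ boundary (\ref{resolution}) is exact.

Let $\nu(y)\in U$ be the outward unit normal at $y\in\partial\Omega$ and let $h_y=d\nu_y$ be the shape operator, extended by $h_y\nu(y)=0$. Put $r:=\min(n,k)$. A complex $2n\times k$ matrix $\zeta$ is a \textit{regular characteristic} at $y$ if
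$$\zeta^T\zeta=0,\qquad \re\zeta=\nu(y),\qquad \rk\zeta=r.$$
The \textit{Levi form} at $(y,\zeta)$ is the Hermitian form $w\mapsto\langle h_yw,\bar w\rangle$ on
\begin{equation}\label{levi space}
W_\zeta:=\{w\in M(2n,k,\C):\ \im w\subset\im\zeta,\ w\zeta^T=\zeta w^T,\ \langle\nu(y),w\rangle=0\},
\end{equation}
where $\langle v,w\rangle=\tr(v^Tw)$. If $n\ge k$, then $W_\zeta$ consists of the tangent vectors $\zeta S$ with $S$ a complex symmetric matrix. We call $\Omega$ \textit{pseudoconvex} if all its Levi forms are positive semi-definite. Conditions of this type go back to H\"ormander's pseudoconvexity for a single operator \cite[Chapter VIII]{H1}.

Exactness on convex sets follows from the general theory of constant coefficient systems (see \cite{E} and \cite{CSSS}). Shi, Wang and Wu \cite{SWW} and Shi and Wang \cite{ShW} solved $\underline D_0\psi=f$ with compact supports and obtained extension theorems of Hartogs type. For the Cauchy--Fueter complexes on $\R^4$, Wang \cite{Wa} proved a vanishing theorem under a pseudoconvexity assumption by $L^2$ estimates. Our model is the theorem of Eastwood and Vigna Suria \cite{EV}: a domain with $\cC^2$ boundary in a Stein manifold has no coherent cohomology above degree $q$ if, and only if, its Levi form has at most $q$ negative eigenvalues.

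The Penrose transform identifies $H^j(\Omega,\cM)$ with the cohomology of a line bundle on a domain in a twistor space. That domain contains compact subvarieties of positive dimension, so it has no strictly plurisubharmonic function by which a weak Levi condition could be made strict. We therefore pass to an affine bundle which has such a function, and we return from it by a differential operator of infinite order. The idea of splitting a map of sheaves by the Casimir element is taken from \cite{BB} and \cite{CS}.

Let us summarize the results. In Theorem \ref{main theorem} we will prove, for all $n,k\ge2$, all $q\ge0$ and every bounded $\Omega$ with $\cC^2$ boundary, that \textit{the complex (\ref{resolution}) is exact in all degrees $j>q$ if, and only if, every Levi form has at most $q$ negative eigenvalues}. In particular, it is exact precisely on the pseudoconvex domains. In Corollary \ref{monogenicity} we will show that such a domain is a domain of monogenicity if its boundary contains no line segment. The statement of Theorem \ref{main theorem} is false for unbounded domains, and it is false in odd dimension $2n+1\le k$ (see Section \ref{section examples}). We do not settle the case of odd dimension $2n+1>k$, and we do not characterize exactness for boundaries of lower regularity.

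\bigskip
\begin{center}
\textbf{Notation}
\end{center}
\noindent
$r=\min(n,k)$, \ $d=\binom n2$, \ $e=\binom{n-r}2$, \ $m=n+k$\\
$U^\C=M(2n,k,\C)$, with the bilinear form $\langle v,w\rangle=\tr(v^Tw)$\\
$R^k\subset U^\C$ the matrices whose columns lie in a subspace $R\subset\C^{2n}$\\
$A=S(U^\C)$ the constant coefficient operators on $U$, also viewed as polynomials on $U^\C$\\
$M_f$ the localization of an $A$-module $M$ at the powers of $f\in A$\\
$h[w]=\langle hw,\bar w\rangle$ for a symmetric endomorphism $h$ of $U$ and $w\in U^\C$\\
$\ind(h|W)$ the index (number of negative eigenvalues) of $h[\,\cdot\,]$ on $W\subset U^\C$

\section{The twistor space}\label{section twistor}
Section \ref{section tools} lists the analytic results that we take from the literature. In Section \ref{section penrose} we will set up the Penrose transform in all degrees. In Section \ref{section levi} we will compare the Levi forms from the Introduction with the usual Levi form on the twistor space. Section \ref{section small rank} deals with the boundary points which have no regular characteristic, and in Section \ref{section exhaustion} we will construct an exhaustion function.

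\subsection{Results from complex analysis}\label{section tools}
In (C) and (D), $\varrho$ is a smooth real function near a point $o$ of a complex manifold with $\varrho(o)=0$ and $d\varrho(o)\ne0$, and $\cH^j$ is the stalk at $o$ of the local cohomology sheaf $\cH^j_{\{\varrho\ge0\}}(\cO)$.
\begin{enumerate}[(A)]
\item (Ehrenpreis and Malgrange, see \cite{E} and \cite[Section 7.6]{H2}.) If $M$ is a finitely generated $A$-module and $\Omega$ is convex, then $\Ext^j_A(M,\cC^\infty(\Omega))=0$ for $j>0$. The same holds for holomorphic constant coefficient operators acting on holomorphic functions on a convex open subset of $\C^N$.
\item (Andreotti and Grauert \cite{AG}.) If a complex manifold has a $\cC^2$ exhaustion function whose complex Hessian has everywhere at most $s$ non-positive eigenvalues, then the cohomology of every coherent sheaf vanishes in degrees $j>s$. (Such a function can be made smooth by approximation.)
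\item (Andreotti and Grauert \cite{AG}.) If the complex Hessian of $\varrho$ has at least $s$ negative eigenvalues on $\ker\partial\varrho(o)$, then $\cH^j=0$ for $j\le s$.
\item (See \cite[Theorem 11.3.3]{KS}.) A holomorphic differential operator whose principal symbol does not vanish at $\partial\varrho(o)$ acts bijectively on each $\cH^j$.
\end{enumerate}

\subsection{The Penrose transform}\label{section penrose}
The constructions of this section are standard. See \cite{BE} for the general theory and \cite{S3} for the quaternionic case.

Let $Z$ be one of the two components of the variety of maximal isotropic subspaces $R\subset\C^{2n}$. It has dimension $d$. Let $\cR$ be the tautological bundle and $\cQ:=\C^{2n}/\cR\cong\cR^\ast$. The ample generator $\cO(1)$ of the Picard group satisfies $\det\cQ=\cO(2)$ and $K_Z=\cO(2-2n)$. The space $H^0(Z,\cO(1))$ is dual to one of the modules $\Sp_\pm$, and we let $\cM_Z$ be the sheaf of monogenic functions with values in that module. Thus $\cM$ is the direct sum of the two sheaves $\cM_Z$. We put
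$$\cL:=K_Z(-1)=\cO(1-2n).$$

The \textit{twistor space} $\cT$ is the total space of the bundle $\pi:\cQ^k\ra Z$. The map $(x,R)\mapsto x\bmod R^k$ is a diffeomorphism $U\times Z\ra\cT$, by which we identify the two manifolds. Let $\tau:\cT\ra U$ be the projection. Translations of $U$ act holomorphically on $\cT$ and preserve $\pi$. Hence $A$ acts on the sheaf $\pi^\ast\cV$ for every holomorphic vector bundle $\cV$ on $Z$. Put
$$M^i(\cV):=H^i(Z,S(\cQ^k)\otimes\cV^\ast\otimes K_Z).$$
Let $Y$ be the total space of $\cR^k$. The $A$-module $M^i(\cV)$ corresponds to the $i$-th direct image of $\cV^\ast\otimes K_Z$ under the proper map $Y\ra U^\C$, so it is finitely generated.

\begin{lemma}\label{spectral sequence}
There is a spectral sequence of $A$-modules
$$\Ext^j_A(M^i(\cV),\cC^\infty(\Omega))\ \Rightarrow\ H^{d+j-i}(\Omega\times Z,\pi^\ast\cV)$$
which is compatible with restriction to open subsets of $\Omega$.
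\end{lemma}
\begin{proof}
The antiholomorphic tangent space of $\cT$ at $(x,R)$ is $R^k\oplus T^{0,1}_RZ$. A holomorphic frame of $\cR^k$ gives vector fields which commute with each other and with the antiholomorphic coordinate fields of $Z$. So the Dolbeault complex of $\pi^\ast\cV$ is the total complex of the smooth sections of $\Lambda^a(\cR^k)^\ast\otimes\Lambda^{0,b}Z\otimes\cV$ over $\Omega\times Z$. The two differentials are the derivative along $\cR^k$ and $\bar\partial_Z$.

The Koszul complex $A\otimes\Lambda^\bullet\cR^k$ resolves $S(\cQ^k)$. Let $F$ be the total complex of the spaces of smooth forms $A\otimes\cE^{0,b}(Z,\Lambda^a\cR^k\otimes\cV^\ast\otimes K_Z)$, placed in degree $b-a$. It is a bounded complex of free $A$-modules with cohomology $M^i(\cV)$. With the usual signs,
$$u\mapsto\Big(f\otimes\beta\mapsto f\int_Zu\wedge\beta\Big)$$
is a chain map from the Dolbeault complex to $\Hom_A(F,\cC^\infty(\Omega))[-d]$. For fixed $a$ it is an isomorphism on $\bar\partial_Z$-cohomology, by Hodge theory with parameters and Serre duality. Hence it is a quasi-isomorphism, and the claim follows.
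\end{proof}

\begin{prop}\label{penrose}
Let $\Omega\subset U$ be open.
\begin{enumerate}[(a)]
\item $H^{d+j}(\Omega\times Z,\pi^\ast\cL)\cong H^j(\Omega,\cM_Z)$.
\item Let $f\in A$ be an $r\times r$ minor and let $\cV$ be a homogeneous bundle. For all large $t$, the module $H^{d-e+j}(\Omega\times Z,\pi^\ast\cV(t))_f$ is a direct summand of a finite sum of copies of $H^j(\Omega,\cM_Z)_f$. The bound on $t$ is independent of $\Omega$ and the splitting is compatible with restriction.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By Bott's theorem $M^i(\cL)=0$ for $i>0$. Put $M:=M^0(\cL)$. For $k=n$ this is a half of the Littlewood spinor module of Sam and Weyman \cite[Section 4]{SW}, and we find its presentation by their method. By \cite[Theorem 5.1.2]{We},
$$\Tor_i^A(M,\C)=\bigoplus_jH^j(Z,\Lambda^{i+j}(\cR^k)\otimes\cO(1)).$$
The bundle on the right is a sum of Schur functors $S_\mu\cR(1)$ with $|\mu|=i+j$. The $\rho$-shifted weight of $S_\mu\cR(1)$ has the entries $a-\frac12-\mu_a$, $a=1,\dots,n$. So the only degree $j$ in which it can have cohomology is the number of pairs $a<b$ with $\mu_a+\mu_b\ge a+b$.

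Send such a pair to the box $(a,b)$ of the Young diagram if $\mu_a\ge b$. Otherwise $\mu_b>a$ and we send it to the box $(b,a)$. This map is injective and misses the diagonal. It also misses $(2,1)$ if $\mu_2=1$, and $(1,\mu_1)$ if $\mu_2=0$. Hence $i=|\mu|-j\ge2$ whenever $|\mu|\ge2$.

Therefore $M$ is generated by $H^0(Z,\cO(1))$, with linear relations $\C^k\otimes H^0(Z,\cR(1))$. The module $H^0(Z,\cR(1))$ is the other half-spinor module. By $\GL(k,\C)\times\Spin(2n,\C)$-equivariance, the presentation matrix is a nonzero multiple of the transposed symbol of $\underline D_0$ on half-spinors. Now (A) gives $\Ext^j_A(M,\cC^\infty(\Omega))=H^j(\Omega,\cM_Z)$, and we apply Lemma \ref{spectral sequence}.

(b) The matrices of rank $r$ in the image of $Y\ra U^\C$ form a single orbit of $\GL(k,\C)\times\Spin(2n,\C)$. Over this orbit $Y$ is a homogeneous fibre bundle whose fibre $Z'=\{R\in Z:R\supset\im\zeta\}$ has dimension $e$. So the direct images of $\cV(t)^\ast\otimes K_Z$ are vector bundles on the orbit, with fibres $H^i(Z',\cV(t)^\ast\otimes K_Z)$. For large $t$ only the one with $i=e$ is nonzero, by Serre duality and Serre vanishing.

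Let $B$ be the coordinate ring of the affine open subset $f\ne0$ of the orbit. Both $M^e(\cV(t))_f$ and $M_f$ are finitely generated projective $B$-modules, and $M_f$ has positive rank. Hence $B$, and with it $M^e(\cV(t))_f$, is a direct summand of a finite sum of copies of $M_f$. Localization commutes with $\Ext$ when the first argument is finitely generated. The claim follows by localizing the spectral sequence.
\end{proof}

\subsection{The Levi form on the twistor space}\label{section levi}
Let $0\ne\nu\in U$ and $R\in Z$. Since $\C^{2n}=R\oplus\bar R$, there is a unique $\zeta=\zeta(\nu,R)\in R^k$ with $\re\zeta=\nu$. We put
$$\widetilde W(\nu,R):=\{w\in R^k:w\zeta^T=\zeta w^T\},\qquad W(\nu,R):=\widetilde W(\nu,R)\cap\nu^\perp.$$
As $\langle\zeta,\zeta\rangle=0$, we have $\zeta=\nu+i\eta$ with $\eta\perp\nu$ and $|\eta|=|\nu|$. In particular $\widetilde W=W\oplus\C\zeta$.

If $\rk\zeta=r$, then $W(\nu,R)$ is the space $W_\zeta$ from (\ref{levi space}). This is clear for $r=n$, and for $r=k$ we have $\im w=\im(w\zeta^T)\subset\im\zeta$. Every regular characteristic arises in this way from one of the two components $Z$.

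If $V=\im\nu\subset\R^{2n}$, then $\rk\zeta=\dim V-\dim(R\cap V^\C)$. Each component $Z$ contains a subspace transversal to the complexification of a given real $n$-plane: for the first coordinate plane take the span of the vectors $\varepsilon_\alpha\pm i\varepsilon_{n+\alpha}$ with suitable signs. Transversality is Zariski open. Hence
\begin{equation}\label{generic rank}
\rk\zeta(\nu,R)=\min(\rk\nu,n)\quad\text{for $R$ in a dense open subset of $Z$.}
\end{equation}

\begin{lemma}\label{index}
Let $\varphi$ be a real $\cC^2$ function near $x\in U$ with gradient $\nu\ne0$ and Hessian $h$ at $x$. Put $l:=\rk\zeta(\nu,R)$. The complex Hessian of $\varphi\circ\tau$ at $(x,R)$ has index
$$d-\tbinom{n-l}2+\ind(h|\widetilde W(\nu,R)).$$
The index of its restriction to $\ker\partial(\varphi\circ\tau)$ is given by the same formula with $W(\nu,R)$ in place of $\widetilde W(\nu,R)$.
\end{lemma}
\begin{proof}
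We may assume $x=0$. Choose coordinates $(u,\tilde u)\in\C^n\times\C^n$ on $\C^{2n}$ in which the quadratic form is $u^T\tilde u$, the real points are $\tilde u=\bar u$ and $R=\{u=0\}$. We use the same letters for $n\times k$ matrices. The points of $Z$ near $R$ are the graphs $u=\beta\tilde u$ with $\beta$ skew-symmetric, and $\beta$ and $z:=u-\beta\bar u$ are holomorphic coordinates on $\cT$. Write $\zeta=(0,4a)$, so that $d\varphi=2\re\tr(a^Tdu)$ at the origin. Since $u=z+\beta\bar z$ up to terms of third order, the complex Hessian is
$$h[w]+2\re\tr(a^T\beta\bar z),\qquad w:=(0,\bar z)\in R^k.$$

Suppose that a Hermitian form on $E_1\oplus E_2$ vanishes on $E_2$. Then its index is the rank of the pairing between $E_1$ and $E_2$ plus its index on $E_1\cap E_2^\perp$. In our case, $z$ is orthogonal to all $\beta$ if, and only if, $\bar za^T$ is symmetric, that is, $w\in\widetilde W$. Moreover, $\beta$ is orthogonal to all $z$ if, and only if, $\beta a=0$. These $\beta$ form a space of dimension $\binom{n-l}2$. This proves the first claim.

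The kernel of $\partial(\varphi\circ\tau)$ is given by $\tr(a^Tz)=0$, or equivalently by $\langle\nu,w\rangle=0$. If $\beta$ is orthogonal to all such $z$, then $\beta a=c\bar a$ for some $c\in\C$. From $\tr(a^T\beta a)=0$ we get $c=0$. So the rank of the pairing is unchanged and the second claim follows.
\end{proof}

For the rest of Section \ref{section twistor}, $\Omega$ is a bounded open set with $\cC^2$ boundary. By Lemma \ref{index}, the usual Levi form of the boundary of $\Omega\times Z\subset\cT$ at $(y,R)$ has index
\begin{equation}\label{iota}
\iota(y,R)=d-\tbinom{n-\rk\zeta}2+\ind(h_y|W(\nu(y),R)),\qquad\zeta=\zeta(\nu(y),R).
\end{equation}
That Levi form depends continuously on the point. Hence $\iota(y,R)$ and $\iota(y):=\max_R\iota(y,R)$ are lower semicontinuous, and the maximum is attained on every dense subset of $Z$.

\subsection{Normals of small rank}\label{section small rank}
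There is no regular characteristic at $y$ when $\rk\nu(y)<r$, and this can happen on an open part of the boundary. We will show that such a part is ruled by segments along which $\iota$ is constant. The ruling is obtained as in \cite{HN}.

\begin{lemma}\label{segments}
Let $l<r$ and let $O$ be the interior in $\partial\Omega$ of the set where $\rk\nu=l$. Every $y_0\in O$ is joined by a line segment in $\partial\Omega$ to a point $y'\notin O$ such that $\nu(y')=\nu(y_0)$ and $\iota(y')=\iota(y_0)$.
\end{lemma}
\begin{proof}
Write matrices in blocks $x=(x_{ab})_{a,b=1,2}$ where $x_{11}$ has size $l\times l$. After rotations of $\R^{2n}$ and $\R^k$, the only nonzero block of $\nu_0:=\nu(y_0)$ is the upper left one. For invertible $x_{11}$, let $g(x)$ be one fixed entry of $x_{22}-x_{21}x_{11}^{-1}x_{12}$. The function $g$ is homogeneous of degree one, it vanishes on matrices of rank $l$, and $\nabla g(\nu_0)\ne0$.

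Consider the $\cC^1$ vector field $\xi(y):=\nabla g(\nu(y))$ on the open subset of $O$ where it is defined. It is tangent to $\partial\Omega$ because $\langle\xi,\nu\rangle=g(\nu)=0$. Differentiating $g\circ\nu=0$ and using the symmetry of $h_y$, we get $h_y\xi=0$. So $\nu$ and $\xi$ are constant along integral curves, and the flow is $y\mapsto y+t\xi(y)$.

Let $y_t=y_0+t\xi(y_0)$, $0\le t<t_1$, be the maximal forward integral curve. Since $\partial\Omega$ is compact, $t_1$ is finite. The endpoint $y':=y_{t_1}$ has normal $\nu_0$, and $y'\notin O$ by maximality. Put $h_t:=h_{y_t}$ and let $g''$ be the Hessian of $g$ at $\nu_0$. Differentiating $\nu(y+t\xi(y))=\nu(y)$ at $y_0$ gives
\begin{equation}\label{riccati}
h_t\Theta_t=h_0,\qquad\Theta_t:=1+tg''h_0.
\end{equation}
By continuity this holds for all $t\in[0,t_1]$. If $\Theta_tv=0$, then $h_0v=0$ and so $v=0$. Hence $\Theta_t$ is invertible.

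Fix $R$ with $\rk\zeta(\nu_0,R)=l$ and put $W:=W(\nu_0,R)$. Let $F\subset U^\C$ be given by $x_{11}=x_{21}=0$, and let $F_0\subset F$ be given by the further equation $x_{12}=0$. For $t<t_1$ the image of $h_t$ is tangent to the manifold of matrices of rank $l$, so it is orthogonal to $F_0$. Hence $h_tF_0=0$ for all $t\in[0,t_1]$, and
$$\ind(h_t|W)=\ind(h_t|W'),\qquad W':=W+F_0.$$
The space $W$ contains $F\cap R^k$. Moreover, $R$ projects onto the first $l$ coordinates, because $R^\perp=R$ meets $(\im\nu_0)^\C$ trivially. Thus $W'\supset F$. The function $g$ vanishes on the subspace $F^\perp=\{x_{12}=x_{22}=0\}$, which contains $\nu_0$, and so $g''F^\perp\subset F$. Therefore $g''$ maps the Hermitian complement $W''$ of $W'$ into $W'$.

By (\ref{riccati}), $h_0w\in W''$ if, and only if, $h_t\Theta_tw\in W''$. In that case $\Theta_tw-w\in W'$. It follows that $\Theta_t$ maps the null space of the form $h_0[\,\cdot\,]$ on $W'$ bijectively onto that of $h_t[\,\cdot\,]$. A continuous family of Hermitian forms of constant rank has constant index. Hence $\iota(y',R)=\iota(y_0,R)$. By (\ref{generic rank}) this holds for a dense set of $R$, so $\iota(y')=\iota(y_0)$.
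\end{proof}

\begin{prop}\label{propagation}
\begin{enumerate}[(a)]
\item If $\iota(y,R)\le s$ whenever $\rk\zeta(\nu(y),R)=r$, then $\iota\le s$ on $\partial\Omega\times Z$.
\item If $\partial\Omega$ contains no line segment, then the set where $\rk\nu\ge r$ is dense in $\partial\Omega$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Suppose that the open set $\Sigma:=\{y:\iota(y)>s\}$ is not empty, and let $l$ be the maximum of $\rk\nu$ on $\Sigma$. By (\ref{generic rank}) we have $l<r$. The points of $\Sigma$ where $\rk\nu=l$ form an open set, so they belong to $O$. Applied to one of them, Lemma \ref{segments} gives another such point outside $O$. This is a contradiction.

(b) Otherwise $\rk\nu<r$ on a non-empty open set. If $l$ is the maximal rank there, then $O\ne\emptyset$ and Lemma \ref{segments} gives a segment.
\end{proof}

\subsection{An exhaustion function}\label{section exhaustion}
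The following is a version of Oka's lemma.

\begin{lemma}\label{oka}
If $\iota\le s$ on $\partial\Omega\times Z$, then $\Omega$ has a $\cC^2$ exhaustion function $\varphi$ such that the complex Hessian of $\varphi\circ\tau$ has index at most $s$ at every point of $\Omega\times Z$.
\end{lemma}
\begin{proof}
The distance $\delta$ to the boundary is $\cC^2$ near $\partial\Omega$ (see \cite[Section 14.6]{GT}). Let $x=y-\delta\nu$ where $\nu=\nu(y)$, and put $h=h_y$. At $x$ the function $-\log\delta$ has gradient $\nu/\delta$ and Hessian
$$h'=\delta^{-1}h(1-\delta h)^{-1}+\delta^{-2}\langle\nu,\cdot\,\rangle\nu.$$
For real $c<1/\delta$ and complex $a,b$ we have
\begin{equation}\label{square}
\frac{c|a|^2}{1-\delta c}+\frac{|a-b|^2}{\delta}-c|b|^2=\frac{|a-(1-\delta c)b|^2}{\delta(1-\delta c)}\ge0.
\end{equation}
Write $w\in\widetilde W(\nu,R)$ as $w=w_0+\alpha(\nu+i\eta)$ with $w_0\in W(\nu,R)$. The tangential part of $w$ is $w_1=w_0+i\alpha\eta$, and $|w_1-w_0|=|\alpha|=|\langle\nu,w\rangle|$. We apply (\ref{square}) to the coordinates of $w_1$ and $w_0$ in an eigenbasis of $h$ and obtain $\delta h'[w]\ge h[w_0]$. Hence $\ind(h'|\widetilde W)\le\ind(h|W)$.

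By Lemma \ref{index} and (\ref{iota}), the complex Hessian of $-\log\delta\circ\tau$ has index at most $s$ near the boundary. Put $\varphi:=\chi(-\log\delta)$, where $\chi$ is smooth, convex, non-decreasing and unbounded, and vanishes on $(-\infty,t_0]$ for a large $t_0$.
\end{proof}

\section{The splitting operator}\label{section splitting}
In Section \ref{section quotient} we will write $\cT$ as a quotient of an open subset of a $|1|$-graded homogeneous space of $\Spin(2m,\C)$. This corresponds on the twistor side to the descending procedure of \cite{S2}. In Section \ref{section affine} we will construct an affine bundle over $\cT$ and a strictly plurisubharmonic function on it. In Section \ref{section pfaffian} we will use this bundle to embed $\pi^\ast\cL$ in a sheaf $\cF$, and in Section \ref{section casimir} we will show that the embedding splits.

\subsection{The twistor space as a quotient}\label{section quotient}
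Equip $\C^{2m}=\C^k\oplus\C^{2n}\oplus\C^k$ with the quadratic form $(a,v,b)\mapsto2a^Tb+v^Tv$. Consider the maximal isotropic subspaces which meet the first summand trivially, or equivalently, which project onto the last one. They are the spaces
$$\{(yb-\tfrac12z^Tzb-z^Tv,\ v+zb,\ b):\ v\in R,\ b\in\C^k\}$$
where $R\subset\C^{2n}$ is maximal isotropic, $z\in U^\C$ and $y$ is a skew-symmetric $k\times k$ matrix. Such a space determines $R$ and $z\bmod R^k$. Those with $R\in Z$ form an open subset $X^\circ$ of a component $X$ of the isotropic Grassmannian. The resulting map $X^\circ\ra\cT$ is a principal bundle for the unipotent subgroup $\gN$ of $\G:=\Spin(2m,\C)$ which acts by $(a,v,b)\mapsto(a+yb,v,b)$.

By taking $\gN$-invariant sections, homogeneous bundles on $X$ and $\G$-equivariant maps of their sheaves descend to $\cT$. The bundle $\cO_X(1)$ descends to $\pi^\ast\cO(1)$. Indeed, an algebraic line bundle on $\cT$ is determined by its restriction to the zero section, and there the tautological bundle of $X$ is $\cR\oplus\C^k$. In particular, $\cL_X:=\cO_X(1-2n)$ descends to $\pi^\ast\cL$.

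Write $X=\G/\gP$, let $\lag=\lag_{-1}\oplus\lag_0\oplus\lag_1$ be the corresponding $|1|$-grading and let $\G_0$ be the Levi subgroup. Then $\lag_0\cong\mathfrak{gl}(m,\C)$, and $\lag_1\cong\Lambda^2\C^m$ has the roots $\epsilon_i+\epsilon_j$, $i<j$. We normalize the invariant form by $(\epsilon_i,\epsilon_j)=\delta_{ij}$. The half sum of positive roots is $\rho=(m-1,\dots,0)$. Sections of $\cL_X$ are holomorphic functions on open subsets of $\G$ with $u(gg')=\chi_\lambda(g')u(g)$ for $g'\in\gP$. Here $\chi_\lambda$ is the character of weight $\lambda=(\frac12-n)(1,\dots,1)$. Note that
\begin{equation}\label{weight}
2(\lambda+\rho)_i=2k+1-2i.
\end{equation}

\subsection{An affine bundle}\label{section affine}
The projection $p:\widehat X:=\G/\G_0\ra X$ is an affine bundle with fibre $\lag_1$. It descends to an affine bundle $p:\widehat\cT\ra\cT$.

\begin{lemma}\label{psh}
Let $\Omega\subset U$ be bounded. Near $p^{-1}(\bar\Omega\times Z)$ there is a smooth strictly plurisubharmonic function $\psi\ge0$ whose restriction to $p^{-1}(\bar\Omega\times Z)$ is proper.
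\end{lemma}
\begin{proof}
Let $\mathbb E$ be the half-spinor module of $\G$ with a lowest weight vector $v_-$ of weight $-\frac12(1,\dots,1)$. Let $v_+\in\mathbb E^\ast$ be a highest weight vector, so that the fibre of $\cO_X(-1)$ at $g\gP$ is $\C gv_+$. Then $g\G_0\mapsto gv_+\otimes gv_-$ is an equivariant map from $\widehat X$ to the total space of $\cO_X(-1)\otimes\mathbb E$. On the fibre over the origin it is
$$\xi\mapsto v_+\otimes(v_-+\xi v_-+\tfrac12\xi^2v_-+\cdots).$$
The terms lie in different eigenspaces of the grading element and $\xi\mapsto\xi v_-$ is injective. So the map is a closed embedding which avoids the zero section. It descends to such an embedding of $\widehat\cT$ into a vector bundle $E\ra\cT$. Since $\gN$ is unipotent, $E$ is filtered by subbundles with quotients $\pi^\ast\cO(-1)$.

Let $\omega$ be the curvature form of a positive metric on $\cO(1)$. The kernel of $\pi^\ast\omega$ is tangent to the fibres of $\pi$, on which $|x|^2$ is strictly plurisubharmonic. So $\pi^\ast\omega+\epsilon\,i\partial\bar\partial|x|^2$ is positive on the compact set $\bar\Omega\times Z$ for small $\epsilon>0$. Thus $\pi^\ast\cO(-1)$ has a metric of negative curvature there.

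Choose a smooth splitting of the filtration of $E$ and take the direct sum metric. After rescaling the summands by suitable constants, the operator $\bar\partial_E$ is as close as we wish, in $\cC^1$ on $\bar\Omega\times Z$, to that of the split bundle. Hence $E$ has a Griffiths negative metric near $\bar\Omega\times Z$. Its squared norm is strictly plurisubharmonic off the zero section, and we let $\psi$ be the restriction of this function to $\widehat\cT$.
\end{proof}

\subsection{The Pfaffian equations}\label{section pfaffian}
Sections of $p_\ast p^\ast\cL_X$ are holomorphic functions on right $\gP$-stable open subsets of $\G$ which are $\chi_\lambda$-equivariant under $\G_0$. Each $g\in\G$ gives a chart in which such a section is a function
$$u(z,\xi):=u(g\exp z\exp\xi),\qquad z\in\lag_{-1},\ \xi\in\lag_1,$$
which is entire in $\xi$. A change of chart acts on $\xi$ by an affine map with linear part in $\Ad(\G_0)$, and it multiplies $u$ by a function of $z$. The sections of $\cL_X$ are those independent of $\xi$.

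The algebra $S(\lag_1)$ acts by constant coefficient operators in $\xi$. As a $\G_0$-module it is the multiplicity free sum of the $S_\mu\C^m$, where $\mu$ runs through the partitions with columns of even length. Let $\cP_\mu$ be the dual space of polynomials in $\xi$. They are homogeneous of degree $|\mu|/2$.

Let $I\subset S(\lag_1)$ be the ideal generated by the Pfaffians of size $2k+2$. It is the sum of the $S_\mu\C^m$ such that $\mu$ has more than $2k$ rows \cite{AF}. For $m\ge2k$, the ring $S(\lag_1)/I$ is Cohen--Macaulay of codimension $\binom{m-2k}2=e$ (see \cite{KL} or \cite[Section 6.4]{We}). For $m<2k$ we have $I=0$ and $e=0$. In both cases $S(\lag_1)/I$ has a $\G_0$-equivariant free resolution of length $e$.

We define $\cF_X\subset p_\ast p^\ast\cL_X$ as the subsheaf annihilated by $I$. Thus the Taylor expansion in $\xi$ of a section of $\cF_X$ involves only those $\cP_\mu$ with at most $2k$ rows. Let $\cF\supset\pi^\ast\cL$ be the descended sheaf on $\cT$.

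\begin{lemma}\label{pfaffian}
There are holomorphic vector bundles $E^0,\dots,E^e$ on $\widehat\cT$ and an exact sequence of sheaves
$$0\ra\cF\ra p_\ast E^0\ra\dots\ra p_\ast E^e\ra0.$$
\end{lemma}
\begin{proof}
Transpose the equivariant resolution of $S(\lag_1)/I$ and twist it by $p^\ast\cL_X$. This gives a complex of invariant differential operators along the fibres of $p$, which descends to $\widehat\cT$. Over a small ball in $\cT$ it is a constant coefficient complex on the product of the ball with $\lag_1$. It is exact there by (A).
\end{proof}

\subsection{The Casimir element}\label{section casimir}
The next proposition is the main step of the article.

\begin{prop}\label{splitting}
There is a $\G$-equivariant $\C$-linear map of sheaves $\Pi:\cF_X\ra\cL_X$ which is the identity on $\cL_X$. Consequently, $\pi^\ast\cL$ is a direct summand of $\cF$ as a sheaf of vector spaces.
\end{prop}
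\begin{proof}
Choose dual bases $\{X_a\}$ of $\lag_1$ and $\{Y_a\}$ of $\lag_{-1}$, with coordinates $\xi_a$ and $z_a$. The Casimir element is $\Cas=\Cas_0+2\sum_aY_aX_a$. Here $\Cas_0$ lies in the centre of the enveloping algebra of $\lag_0$, and it acts by $(\beta,\beta+2\rho)$ on the irreducible $\lag_0$-module of highest weight $\beta$.

Since $\Cas$ is bi-invariant, $(\Cas u)(z,\xi)$ is obtained by applying $\Cas$ to the function $g'\mapsto u(g\exp z\cdot g'\cdot\exp\xi)$ at the identity. The algebras $\lag_{\pm1}$ are abelian, so $\sum_aY_aX_a$ contributes $\Delta u$, where $\Delta:=\sum_a\partial_{z_a}\partial_{\xi_a}$. For $g'\in\G_0$ the function equals $\chi_\lambda(g')u(z,\Ad(g')\xi)$. If $u(z,\cdot)\in\cP_\mu$, this is a matrix coefficient of the $\G_0$-module of highest weight $\lambda+\mu$. Hence
$$\Box:=\Cas-(\lambda,\lambda+2\rho)=\Gamma+2\Delta,$$
where, by (\ref{weight}), $\Gamma$ acts on $\cP_\mu$ by the scalar
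$$\gamma_\mu=\sum_i\mu_i^2+\sum_i\mu_i(2k+1-2i).$$
In particular $\Box$ preserves $\cF_X$. If $\mu$ has at most $2k$ rows, then the second sum equals $\sum_{i\le k}(\mu_i-\mu_{2k+1-i})(2k+1-2i)\ge0$. So for such $\mu$ with $|\mu|=2j$ we have
\begin{equation}\label{gap}
\gamma_\mu\ge\sum_i\mu_i^2\ge\frac{2j^2}k.
\end{equation}

Let $u=\sum_ju_j$ be the expansion of a section of $\cF_X$ into homogeneous polynomials in $\xi$. In the chosen chart we define
\begin{equation}\label{series}
\Pi u:=\sum_{j\ge0}T^ju_j,\qquad T:=-2\Delta\Gamma^{-1}.
\end{equation}
The operator $T$ lowers the degree in $\xi$ by one, so each term is a function of $z$ only.

We first prove convergence. Fix a Hermitian norm on $\lag_1$ which is invariant under a maximal compact subgroup of $\G_0$, and give polynomials the $L^2$ norm of the unit sphere. The spaces $\cP_\mu$ are mutually orthogonal. On homogeneous polynomials of degree $j\ge1$, the norm of $\partial_{\xi_a}$ is $O(j)$. By (\ref{gap}), the operator $B_a:=-2\partial_{\xi_a}\Gamma^{-1}$ has norm at most $C/j$ on those of them which are annihilated by $I$. Now
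$$T^ju_j=\sum_{a_1,\dots,a_j}B_{a_1}\cdots B_{a_j}\,\partial_{z_{a_1}}\cdots\partial_{z_{a_j}}u_j,$$
and each product $B_{a_1}\cdots B_{a_j}$ has norm at most $C^j/j!$. The Cauchy inequalities in $z$ and $\xi$ give
$$|T^ju_j(z)|\le\Big(\frac{C'}{\epsilon L}\Big)^j\sup\{|u(z',\xi)|:\ |z'-z|\le\epsilon,\ |\xi|\le L\},$$
where $C'$ depends only on $n$ and $k$. The function $u$ is entire in $\xi$, so for any small $\epsilon>0$ we may take $L=2C'/\epsilon$. Thus (\ref{series}) converges locally uniformly. It defines a map of sheaves over the chart which is continuous for locally uniform convergence and is the identity on $\cL_X$.

It remains to show that $\Pi$ does not depend on the chart. We have $\Box u_0=0$, and for $j\ge1$
$$\Pi\Box u_j=T^j\Gamma u_j+2T^{j-1}\Delta u_j=0.$$
Let $\cF_j\subset\cF_X$ be the subsheaf of sections which are polynomial of degree at most $j$ in $\xi$. By (\ref{gap}), $\Box$ is triangular with invertible diagonal on $\cF_j/\cL_X$. Hence $\cF_j=\cL_X\oplus\Box\cF_j$, and $\Pi$ is the projection onto the first summand. This description of $\Pi$ on $\cF_j$ uses no chart and is $\G$-invariant. Every section of $\cF_X$ is locally the limit of its Taylor polynomials in $\xi$, which are sections of the $\cF_j$. By continuity, $\Pi$ is independent of the chart and $\G$-equivariant.
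\end{proof}

\section{Exactness of the resolution of the $k$-Dirac operator}\label{section exactness}
In Section \ref{section vanishing} we will deduce a vanishing result from Section \ref{section splitting}, and in Section \ref{section necessity} we will prove that the Levi condition is necessary. Section \ref{section main} contains the main theorem and its application to domains of monogenicity. The examples in Section \ref{section examples} illustrate the theorem and its hypotheses.

\subsection{Vanishing of cohomology}\label{section vanishing}
No regularity of the boundary is needed here.

\begin{prop}\label{vanishing}
Let $\Omega\subset U$ be a bounded open set with a $\cC^2$ exhaustion function $\varphi$. Assume that the complex Hessian of $\varphi\circ\tau$ has index at most $s:=d-e+q$ at every point of $\Omega\times Z$. Then $H^j(\Omega,\cM_Z)=0$ for $j>q$.
\end{prop}
\begin{proof}
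Put $D:=\Omega\times Z$ and take $\psi$ from Lemma \ref{psh}. Then $\psi+\varphi\circ\tau\circ p$ is an exhaustion function of $p^{-1}(D)$ whose complex Hessian has at most $s$ non-positive eigenvalues. The preimage of a small ball under $p$ is Stein, so the higher direct images of the bundles $E^i$ from Lemma \ref{pfaffian} vanish. By (B),
$$H^j(D,p_\ast E^i)=H^j(p^{-1}(D),E^i)=0\quad\text{for }j>s.$$
Lemma \ref{pfaffian} now gives $H^j(D,\cF)=0$ for $j>s+e=d+q$. By Proposition \ref{splitting}, the same is true for $\pi^\ast\cL$. The claim follows from Proposition \ref{penrose}(a).
\end{proof}

\subsection{Necessity of the Levi condition}\label{section necessity}
We say that a monogenic function on $\Omega$ \textit{extends across} $y\in\partial\Omega$ if, for some neighborhood $O$ of $y$, it agrees on $O\cap\Omega$ with a monogenic function on $O$. The next proof adapts the test classes of \cite{EV}. The hypothesis concerns only the line bundle $\cL$, while test classes involve other bundles too. We pass from one to the others by inverting a non-characteristic operator.

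\begin{prop}\label{necessity}
Let $\Omega\subset U$ be an open set with $\cC^2$ boundary such that $H^j(\Omega,\cM_Z)$ is finite dimensional for all $j>q$. Let $y\in\partial\Omega$ and $R\in Z$ be such that $\zeta=\zeta(\nu(y),R)$ has rank $r$. Then:
\begin{enumerate}[(a)]
\item $\ind(h_y|W_\zeta)\le q$, and
\item if $q=0$, some monogenic function on $\Omega$ does not extend across $y$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $D:=\Omega\times Z$, $o:=(y,R)$ and $s:=d-e+q$. Choose an $r\times r$ minor $f$ with $f(\zeta)\ne0$. By assumption, some nonzero polynomial in $f$ annihilates $\bigoplus_{j>q}H^j(\Omega,\cM_Z)$. Let $g\in A$ be its product with $f$. For a small $\epsilon>0$ put
$$\varrho(x):=\langle\nu(y),x-y\rangle+\tfrac12\langle h_y(x-y),x-y\rangle+\epsilon|x-y|^2,$$
and view $\varrho$ as a function on $\cT$. Near $o$ we have $\cT\setminus D\subset\{\varrho\ge0\}$. By Lemma \ref{index}, the complex Hessian of $\varrho$ has index $d-e+\ind(h_y|W_\zeta)$ on $\ker\partial\varrho(o)$. The value of $\partial\varrho(o)$ on the translation field of $b\in U^\C$ is $\frac12\langle\zeta,b\rangle$. So the principal symbol of $g$ does not vanish at $\partial\varrho(o)$.

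The submanifold $\{y\}\times Z$ is the zero set of a section of $\pi^\ast\cQ^k$, namely of the tautological section minus the class of $y$. A regular element of a Cartan subalgebra which fixes $R$ gives a vector field on $Z$ with finitely many zeros, all simple, one of which is $R$. Together they form a section of $\pi^\ast(\cQ^k\oplus TZ)$ with finitely many simple zeros. These lie outside $D$ and include $o$. The Koszul complex of this section, twisted by $\cO(t)$, has the terms
$$\pi^\ast\cV_i,\qquad\cV_i:=\Lambda^i(\cQ^k\oplus TZ)^\ast\otimes\cO(t),$$
and it resolves the sum of the skyscraper sheaves $\C$ at the zeros. We take $t$ so large that Proposition \ref{penrose}(b) applies to all $\cV_i$.

Take the canonical flabby resolutions of the sheaves $\pi^\ast\cV_i$. Let $\Psi$ be the double complex of their global sections with support in $\cT\setminus D$. Let $\Phi$ be the double complex of germs at $o$ of their sections with support in $\{\varrho\ge0\}$. In both cases we index the columns by $i$. The total cohomology is that of the skyscraper sheaves. Hence
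\begin{equation}\label{nonzero}
\text{the natural map $\Psi\ra\Phi$ is nonzero on total cohomology.}
\end{equation}

The columns of $\Psi$ and $\Phi$ are complexes of $A$-modules. The Koszul differential $\kappa$ is affine along the fibres of $\pi$, so $[g,\kappa]$ commutes with $g$. Therefore the formula
$$\kappa(g^{-l}u):=g^{-l}\kappa u+l\,g^{-l-1}[g,\kappa]u$$
extends $\kappa$ to the localizations. Commuting $\kappa^2=0$ once and twice with $g$ shows that the extension has square zero. We obtain a map of double complexes $\Psi_g\ra\Phi_g$. By (D), the map $\Phi\ra\Phi_g$ is a quasi-isomorphism on each column. So by (\ref{nonzero}), $\Psi_g\ra\Phi_g$ is nonzero on total cohomology.

By Proposition \ref{penrose}(b), the choice of $g$ and (A), we have
$$H^j(D,\pi^\ast\cV_i)_g=0=H^j(\cT,\pi^\ast\cV_i)_g\quad\text{for }j>s.$$
The long exact sequence of local cohomology shows that the columns of $\Psi_g$ have no cohomology above degree $s+1$. It also shows that their cohomology in degree $s+1$ is the image of $H^s(D,\pi^\ast\cV_i)_g$ under the connecting map. We claim that the failure of (a) or of (b) implies:
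\begin{enumerate}[(I)]
\item the columns of $\Phi_g$ have no cohomology below degree $s+1$, and
\item $\Psi_g\ra\Phi_g$ is zero on the cohomology of the columns in degree $s+1$.
\end{enumerate}
If (a) fails, then by (C) the columns of $\Phi_g$ have no cohomology in degrees $j\le s+1$. This gives both (I) and (II).

If $q=0$, then $s=d-e$ and (I) holds by (C). Suppose that all monogenic functions extend across $y$. By Proposition \ref{penrose}(b) with $j=0$, each class in $H^s(D,\pi^\ast\cV_i)_g$ agrees on $(O\cap\Omega)\times Z$ with a class in $H^s(O\times Z,\pi^\ast\cV_i)_g$, for some neighborhood $O$ of $y$. So its image in the local cohomology at $o$ is zero. This gives (II) and proves the claim.

Assume (I) and (II), and truncate the columns. In
$$\tau_{\le s+1}\Psi_g\ra\Psi_g\ra\Phi_g\ra\tau_{\ge s+1}\Phi_g$$
the two outer maps are quasi-isomorphisms and the composition is zero. Hence $\Psi_g\ra\Phi_g$ is zero on total cohomology, a contradiction.
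\end{proof}

\subsection{The main theorem}\label{section main}
Recall that for $n\ge k$ the complex (\ref{resolution}) can be taken to be the descended $k$-Dirac complex of \cite{S2}.

\begin{thm}\label{main theorem}
Let $n,k\ge2$, $q\ge0$ and let $\Omega\subset M(2n,k,\R)$ be a bounded open set with $\cC^2$ boundary. For any resolution (\ref{resolution}) of the $k$-Dirac operator, the following are equivalent.
\begin{enumerate}[(a)]
\item The complex (\ref{resolution}) is exact on $\Omega$ in all degrees $j>q$.
\item Its cohomology on $\Omega$ is finite dimensional in all degrees $j>q$.
\item For each $y\in\partial\Omega$ and each regular characteristic $\zeta$ at $y$, the Levi form at $(y,\zeta)$ has at most $q$ negative eigenvalues.
\end{enumerate}
In particular, (\ref{resolution}) is exact on $\Omega$ if, and only if, $\Omega$ is pseudoconvex.
\end{thm}
\begin{proof}
The cohomology of (\ref{resolution}) is the sum of the groups $H^j(\Omega,\cM_Z)$ over the two components $Z$. Clearly (a) implies (b). Proposition \ref{necessity}(a), applied to both components, shows that (b) implies (c).

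Assume (c), fix $Z$ and put $s:=d-e+q$. By (\ref{iota}), we have $\iota(y,R)\le s$ whenever $\zeta(\nu(y),R)$ has rank $r$. By Proposition \ref{propagation}(a), this bound holds on the whole of $\partial\Omega\times Z$. Lemma \ref{oka} and Proposition \ref{vanishing} now give $H^j(\Omega,\cM_Z)=0$ for $j>q$.
\end{proof}

As in \cite{S2}, we call $\Omega$ a \textit{domain of monogenicity} if for each $y\in\partial\Omega$ some monogenic function on $\Omega$ does not extend across $y$.

\begin{cor}\label{monogenicity}
Let $\Omega$ be a bounded pseudoconvex open set with $\cC^2$ boundary. If $\partial\Omega$ contains no line segment, in particular if $\partial\Omega$ is real analytic, then $\Omega$ is a domain of monogenicity.
\end{cor}
\begin{proof}
Let $\Sigma$ be the set of boundary points across which all monogenic functions extend. Let $y\in\Sigma$ and let $O_l$ be the ball of radius $1/l$ around $y$. The pairs in $\cM(\Omega)\times\cM(O_l)$ which agree on $O_l\cap\Omega$ form a Fr\'echet space, and the images of these spaces cover $\cM(\Omega)$. By Baire's theorem and the open mapping theorem, one image is the whole of $\cM(\Omega)$. Hence $\Sigma$ is open in $\partial\Omega$.

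By Theorem \ref{main theorem}, Proposition \ref{necessity}(b) and (\ref{generic rank}), $\Sigma$ contains no point with $\rk\nu\ge r$. These points are dense by Proposition \ref{propagation}(b), so $\Sigma$ is empty. Finally, a closed real analytic hypersurface which contains a segment contains the whole line, so it is not compact.
\end{proof}

\subsection{Examples}\label{section examples}

\begin{ex}\label{shell}
Each $w\in W_\zeta$ satisfies $\langle w,w\rangle=0$, so its real and imaginary parts are orthogonal tangent vectors of equal length. Hence $\Omega$ is pseudoconvex if the sum of the two smallest principal curvatures is everywhere non-negative. For instance, (\ref{resolution}) is exact on a thin tube around any smooth embedded closed curve.

On the inner boundary of a spherical shell, all Levi forms are negative definite. So the highest non-vanishing cohomology of a shell has degree $\dim W_\zeta=nk-d+e-1$, and it is infinite dimensional.
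\end{ex}

\begin{ex}
Theorem \ref{main theorem} fails for unbounded domains. Let $n,k\ge3$ and $\Omega=\Omega'\times M(2n,k-2,\R)$, where $\Omega'\subset M(2n,2,\R)$ is a spherical shell. All normals have rank at most $2<r$, so (c) holds trivially with $q=0$. Both the pullback from $\Omega'$ and the restriction to $\Omega'\times\{0\}$ preserve monogenic functions. Hence $H^2(\Omega,\cM)$ contains the second cohomology of $\Omega'$ as a direct summand, and this is nonzero by Example \ref{shell}.
\end{ex}

\begin{ex}
For a regular characteristic, $\widetilde W(\nu,R)$ is the orthogonal complement of $R^k+\laso(2n,\C)\zeta$. This is the conormal space at $\zeta$ of the variety $\{\zeta^T\zeta=0\}$. So the Levi forms make sense also on $M(2n+1,k,\R)$: one takes $\zeta$ of maximal rank in that variety and lets $W_\zeta$ consist of the conormal vectors orthogonal to $\nu$. If $c$ is the codimension of the variety, then $\dim W_\zeta=c-1$. We show that for $k\ge2n+1$ the implication from (c) to (a) fails with $q=c-2$.

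Let $\Omega$ be a large ball with the convex body $\{\tr((x^Tx)^2)\le1\}$ removed. At a point $y$ of the inner boundary, $\nu$ is a multiple of $yy^Ty$, so $\nu$ and $y$ have the same kernel and image. Let $\zeta$ be a regular characteristic at $y$. It has rank $n$, so there is a real unit vector $v$ with $v^T\zeta=0$. Then $v^Ty=0$ and $\rk y\le2n<k$. Thus there is a real unit vector $a$ with $ya=0$. The vector $\zeta a$ is isotropic with zero real part, so $\zeta a=0$.

The matrix $w=va^T$ satisfies $\zeta w^T=0$, $w^T\zeta=0$ and $\langle\nu,w\rangle=0$. The tangent space of the variety at $\zeta$ is $\laso(2n+1,\C)\zeta+\zeta\,\mathfrak{gl}(k,\C)$, so $w\in W_\zeta$. On the line $y+tw$ the function $\tr((x^Tx)^2)$ equals $1+t^4$, and therefore $h_y[w]=0$. Hence every Levi form of $\Omega$ has at most $c-2$ negative eigenvalues.

On the other hand, let $M$ be the cokernel of the transposed symbol of the $k$-Dirac operator, now over the polynomial ring $A$ in $N=(2n+1)k$ variables. It is a nonzero graded module annihilated by the entries of $\zeta^T\zeta$, so $\Tor^A_c(M,\C)\ne0$. A minimal free resolution of $M$ gives
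$$\RHom_A(\C,\RHom_A(M,\cC^\infty(\Omega)))\cong\bigoplus_i\Tor_i^A(M,\C)^\ast\otimes\RHom_A(\C,\cC^\infty(\Omega))[-i].$$
Here $\RHom_A(\C,\cC^\infty(\Omega))$ is the de Rham complex, and $\Omega$ is homotopy equivalent to $S^{N-1}$. So the right hand side has nonzero cohomology in degree $c+N-1$. The module $\C$ has projective dimension $N$. It follows that $H^j(\Omega,\cM)=\Ext^j_A(M,\cC^\infty(\Omega))\ne0$ for some $j\ge c-1$.
\end{ex}

\end{document}
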